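\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Visible Measures along $\Omega(n)$ via Poisson Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega(n)$ be the length of the prime factorization of $n$. Kanigowski and Loyd proved that an ergodic measure for which a point $x$ is quasi-generic is an accumulation point of $\frac1N\sum_{n\le N}\delta_{T^{\Omega(n)}x}$. We give a short proof from the prime number theorem and the mean ergodic theorem.

The same averages also give a short proof of their theorem on horocycle orbits. It uses no effective equidistribution, and it determines the accumulation points exactly for every non-periodic orbit.
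\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a $\sigma$-compact metric space $X$, and write $\Omega(n)=\ell$ when $n$ is a product of $\ell$ primes, not necessarily distinct. Given $x\in X$, consider the measures
\[
\frac1N\sum_{n\le N}\delta_{T^nx}
\qquad\text{and}\qquad
\frac1N\sum_{n\le N}\delta_{T^{\Omega(n)}x}.
\]
We write $Acc(x)$ and $Acc^\Omega(x)$ for their respective sets of subsequential limits, tested against bounded continuous functions. We write $M^e(X,T)$ for the set of ergodic invariant Borel probability measures. Bergelson and Richter \cite{BR} showed that $Acc^\Omega(x)=Acc(x)$ in compact uniquely ergodic systems. The main purpose of this paper is to give a simple proof of the following extension, due to Kanigowski and Loyd.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{thm:main}
If $X$ is a $\sigma$-compact metric space, $T:X\to X$ is continuous and $x\in X$, then
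\[
Acc(x)\cap M^e(X,T)\subseteq Acc^\Omega(x).
\]
\end{theorem}

We also treat the second main result of \cite{KL}. Let $\Gamma$ be a non-uniform lattice in $PSL(2,\R)$, and let $\mu_X$ be the Haar probability measure on $X=\Gamma\backslash PSL(2,\R)$. The matrices
\[
h_u=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
g_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
v_u=\begin{pmatrix}1&0\\u&1\end{pmatrix}
\]
act on $X$ from the right, and we take $Tx=xh_1$. The word \emph{periodic} always refers to the flow $(h_u)$. Limits are taken in the compact space $\overline X$ obtained by adding one point $\infty_i$ for each of the $k$ cusps. Fix a point $e_i$ of period $1$ belonging to the $i$-th cusp. Let $\nu^i_s$ be the law of $e_ih_\theta g_s$ for $\theta$ uniform in $\R/\Z$, and put $\nu^i_\infty=\delta_{\infty_i}$. Let $\Ga$ be the standard Gaussian measure on $\R$.

\begin{theorem}[{\cite[Theorem 1.3]{KL}}]\label{thm:horo}
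Let $x\in X$ be non-periodic. Then $\mu_X\in Acc^\Omega(x)$, and every other element of $Acc^\Omega(x)$ is either some $\nu^i_\infty$ or has the form
\begin{equation}\label{eq:family}
\int\nu^i_{s-2\log|1+c(r-z)|}\,d\Ga(r),\qquad s,c,z\in\R,\quad i\le k.
\end{equation}
Furthermore, there are $D>0$ and a continuous function $C:\R\to(0,\infty)$ with the following property. For each $i\le k$ and $s_0\in\R$, the set $Acc^\Omega(x)$ contains a measure \eqref{eq:family} with $z=0$, $|s-s_0|\le\frac12$ and $C(s_0)\le c\le DC(s_0)$.
\end{theorem}

It is easiest to prove this in a more precise form. Let $V_i(x)\subset\R^2$ be the set of bottom rows of the matrices $m\in SL(2,\R)$ with $x=e_im$. Let $A_i(x)$ be the set of $\alpha\in[0,\infty)$ for which there are $(c_j,d_j)\in V_i(x)$ with
\[
c_j>0,\qquad d_j\to-\infty,\qquad c_j|d_j|\to\alpha^2.
\]
Finally, put $\rho^i_{\alpha,\beta}=\int\nu^i_{-2\log|\alpha r+\beta|}\,d\Ga(r)$, so that $\rho^i_{0,0}=\nu^i_\infty$.

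\begin{theorem}\label{thm:exact}
Let $x\in X$ be non-periodic. Then each $A_i(x)$ contains a number larger than $1$, and
\[
Acc^\Omega(x)=\{\mu_X\}\cup\{\rho^i_{\alpha,\beta}: i\le k,\ \alpha\in A_i(x),\ \beta\in\R\}.
\]
\end{theorem}

As in \cite{KL}, we begin by passing to weighted averages along the ordinary orbit. There the weights are truncated Gaussians, obtained from the Hardy--Ramanujan theorem \cite{HR}, the local theorem of Erd\H{o}s \cite{Erdos} and Stirling's formula. We use Poisson weights with the continuous parameter $t=\log\log N$. These come directly from the prime number theorem: a smoothing of the law of $\Omega$ satisfies the differential equation of the Poisson process, up to an integrable error.

Poisson weights are almost invariant under the shift, and their mean over $t\in[0,M]$ is almost uniform on $\{0,\dots,M-1\}$. Theorem \ref{thm:main} then follows by applying quasi-genericity to the continuous function $|\frac1H\sum_{h<H}f\circ T^h-\mu(f)|$. This one step replaces the Egorov set of \cite{KL}, its open thickening, the selection of a good window and of a good partition into blocks, and the proof of tightness. The whole argument is in Sections \ref{sec:prelim} and \ref{sec:main}.

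For horocycles, we ask whether some vector $(c\sqrt t,\,ct+d)$ with $(c,d)\in V_i(x)$ stays bounded. If one does, the limit can be read off from a matrix identity. If none does, a count of disjoint intervals shows that the limit gives no mass to cusps or periodic points, and so it is $\mu_X$. The effective equidistribution theorems and the periodic approximation lemma quoted in \cite{KL} are not needed.

Several of the ideas are borrowed. Asymptotic shift invariance of the law of $\Omega$ is central to \cite{BR,Richter}. Averaging over $t$ amounts to double-logarithmic averaging over $N$, which Loyd and Mondal \cite{LM} used to obtain a pointwise ergodic theorem along $\Omega(n)$. Bergelson, Reilly and Richter \cite[Theorem 1.2]{BRR} start from the theorem of Erd\H{o}s and identify $\Omega$-averages with binomial means, and double-logarithmic $\Omega$-averages with Ces\`aro means. Theirs is the closest earlier form of the estimates in Section \ref{sec:prelim}.

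The statement of Lemma \ref{lem:omega} is known, since it follows from \cite{HR,Erdos}. Its proof begins with the logarithmic weighting familiar from Landau's theorem on almost primes \cite[\S22.18]{HW}. Related comparisons of uniform and harmonic sampling appear in \cite{Arratia,CJY}. In Lemma \ref{lem:near}, the matrix identity and the use of van der Corput's test are taken from \cite{KL}; see also \cite[\S2]{SU}. The comparison of nested intervals in Lemma \ref{lem:far} is the classical non-divergence argument, in the spirit of \cite{DS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence of Measures}\label{ss:measures}
We write $\mu(f)=\int f\,d\mu$. There are continuous functions $f_1,f_2,\ldots:X\to[0,1]$ such that probability measures $\mu_n$ converge to a probability measure $\mu$ as soon as $\mu_n(f_j)\to\mu(f_j)$ for all $j$. Indeed, $X$ has a countable base. Take the functions $\min\{1,m\operatorname{dist}(\cdot,X\setminus U)\}$, where $m\in\N$ and $U$ is a finite union of basic sets. The indicator of any open set $O$ is an increasing limit of such functions. Hence $\liminf\mu_n(O)\ge\mu(O)$, and the portmanteau theorem applies.

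\subsection{Poisson Weights}
Let $\norm{\cdot}$ be the norm of $\ell^1(\Z_{\ge0})$, and let $S$ be the shift $S\delta_n=\delta_{n+1}$. Let $Z_t$ be a random variable with the Poisson law $P_t(n)=e^{-t}t^n/n!$. Its mean and variance are $t$, so $\E|Z_t-t|\le\sqrt t$.

\begin{lemma}\label{lem:poisson}
For $t>0$ and $M\in\N$,
\begin{gather}
\norm{SP_t-P_t}\le t^{-1/2},\label{eq:shift}\\
\Big\lVert\frac1M\int_0^MP_t\,dt-\frac1M\sum_{n=0}^{M-1}\delta_n\Big\rVert\le M^{-1/2}.\label{eq:cesaro}
\end{gather}
\end{lemma}

\begin{proof}
Since $(SP_t)(n)=\frac ntP_t(n)$, the left side of \eqref{eq:shift} equals $\E|Z_t-t|/t$. Next, $\int_0^MP_t(n)\,dt=\Pr(Z_M>n)$, as one sees by differentiating in $M$. So \eqref{eq:cesaro} follows from
\[
\sum_{n\ge0}\big|\Pr(Z_M>n)-\mathbf 1_{M>n}\big|
\le\E\sum_{n\ge0}\big|\mathbf 1_{Z_M>n}-\mathbf 1_{M>n}\big|
=\E|Z_M-M|\le\sqrt M.\qedhere
\]
\end{proof}

The operator $e^{t(S-I)}=\sum_nP_t(n)S^n$ has norm $1$ and sends $z\in\ell^1$ to $\sum_nz(n)S^nP_t$. By \eqref{eq:shift} and dominated convergence,
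\begin{equation}\label{eq:forget}
\lim_{t\to\infty}\norm{e^{t(S-I)}z}=\Big|\sum_nz(n)\Big|.
\end{equation}

\subsection{Asymptotic Behavior of $\Omega(n)$}
We use the prime number theorem in the form
\begin{equation}\label{eq:pnt}
\vartheta(u):=\sum_{p\le u}\log p=u+O\big(u/\log^2(2u)\big),\qquad u\ge1,
\end{equation}
which is weaker than the classical estimate \cite[Theorem 6.9]{MV}. For real $t\ge0$, put
\[
N=\exp(e^t),\qquad \Pi(N)=\sum_{n\le N}\delta_{\Omega(n)}\in\ell^1,\qquad w_t=\frac{\Pi(N)}N.
\]

\begin{lemma}\label{lem:omega}
We have $\norm{w_t-P_t}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Error terms for sequences are measured in $\ell^1$. The numbers $\log N-\sum_{p\mid n}\log p$, for $n\le N$, are non-negative. Their sum is at most $\sum_{n\le N}\log(N/n)+N\sum_p\sum_{j\ge2}p^{-j}\log p=O(N)$. Since $\Omega(mp)=\Omega(m)+1$, it follows that
\[
\Pi(N)\log N=S\sum_{m\le N}\vartheta(N/m)\,\delta_{\Omega(m)}+O(N)
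=N\,S\sum_{m\le N}\frac{\delta_{\Omega(m)}}m+O(N).
\]
The last step uses \eqref{eq:pnt}: the terms with $2^{j-1}\le N/m<2^j$ contribute an error $O(N/j^2)$. Set
\[
q_t=\frac1{\log N}\int_1^N\frac{\Pi(u)}{u^2}\,du
=e^{-t}\sum_{m\le N}\Big(\frac1m-\frac1N\Big)\delta_{\Omega(m)}.
\]
Dividing the previous estimate by $N\log N$ gives
\begin{equation}\label{eq:wq}
w_t=Sq_t+O(e^{-t}).
\end{equation}

The function $t\mapsto q_t$ is continuous and piecewise $C^1$, and differentiating the integral gives $q_t'=w_t-q_t$. Also $P_t'=(S-I)P_t$. By \eqref{eq:wq}, the difference $z_t=q_t-P_t$ therefore satisfies $z_t'=(S-I)z_t+O(e^{-t})$. Variation of constants yields
\[
z_t=e^{(t-\tau)(S-I)}z_\tau+O(e^{-\tau}),\qquad t\ge\tau\ge0.
\]
Summing the coordinates in \eqref{eq:wq} shows that $\sum_nz_\tau(n)=O(e^{-\tau})$. Hence \eqref{eq:forget} gives $\limsup_{t\to\infty}\norm{z_t}=O(e^{-\tau})$ for every $\tau$, and so $z_t\to0$. Finally, $w_t=SP_t+o(1)=P_t+o(1)$ by \eqref{eq:wq} and \eqref{eq:shift}.
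\end{proof}

Given $x\in X$, define the probability measures
\[
B_t=\sum_{n\ge0}P_t(n)\,\delta_{T^nx}.
\]
By Lemma \ref{lem:omega}, $B_t$ differs by $o(1)$ in total variation from the $\Omega$-average of length $\lfloor\exp(e^t)\rfloor$. Consequently,
\begin{equation}\label{eq:acc}
Acc^\Omega(x)\text{ is the set of limits of sequences }B_{t_j}\text{ with }t_j\to\infty.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be ergodic, and suppose that $\frac1{M_i}\sum_{n=0}^{M_i-1}\delta_{T^nx}\to\mu$ with $M_i\to\infty$. For continuous $f:X\to[0,1]$ and $H\in\N$, the function
\[
F_H=\Big|\frac1H\sum_{h=0}^{H-1}f\circ T^h-\mu(f)\Big|
\]
is bounded and continuous. By \eqref{eq:shift} we have $|B_t(f\circ T^h)-B_t(f)|\le ht^{-1/2}$, so
\[
|B_t(f)-\mu(f)|\le B_t(F_H)+Ht^{-1/2}.
\]
Average this over $t\in[0,M_i]$ and apply \eqref{eq:cesaro}:
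\[
\limsup_{i\to\infty}\frac1{M_i}\int_0^{M_i}|B_t(f)-\mu(f)|\,dt
\le\lim_{i\to\infty}\frac1{M_i}\sum_{n=0}^{M_i-1}F_H(T^nx)=\mu(F_H).
\]
By the mean ergodic theorem, $\mu(F_H)\to0$ as $H\to\infty$. So the left side is $0$.

Now take the functions $f_j$ of Section \ref{ss:measures}, and put $\Delta(t)=\sum_j2^{-j}|B_t(f_j)-\mu(f_j)|$. Then $\frac1{M_i}\int_0^{M_i}\Delta(t)\,dt\to0$, so there are $t_i\in[M_i/2,M_i]$ with $\Delta(t_i)\to0$. Thus $B_{t_i}\to\mu$, and $\mu\in Acc^\Omega(x)$ by \eqref{eq:acc}.
\end{proof}

\section{Background on Horocycle Flows}

From here on, $X=\Gamma\backslash PSL(2,\R)$ and $V(y)=\bigcup_{i\le k}V_i(y)$. We need the following standard facts about cusps; see \cite[Chapter 2]{Iwaniec} and \cite[Chapter 11]{EW}.

\begin{itemize}
\item[(V1)] We have $V_i(y)=-V_i(y)$ and $V_i(yg)=V_i(y)g$. In particular, if $y_j\to y$, then each vector of $V_i(y)$ is a limit of vectors of $V_i(y_j)$.
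\item[(V2)] We have $y_j\to\infty_i$ if and only if there are vectors of $V_i(y_j)$ tending to $0$. (A matrix with bottom row $(c,d)$ sends $\sqrt{-1}$ to a point of height $(c^2+d^2)^{-1}$.)
\item[(V3)] The periodic points are the points $e_ih_\theta g_s$. Thus $y$ is periodic if and only if $V(y)$ contains a vector $(0,d)$.
\item[(V4)] The slopes of the vectors of $V_i(y)$ are dense in $\R$. (The numbers $-d/c=m^{-1}\infty$ form an orbit of a lattice on the boundary of the hyperbolic plane.)
\item[(V5)] If $\xi,\xi'\in V(y)$ and $\xi'\ne\pm\xi$, then $|\det(\xi,\xi')|\ge1$. In particular, bounded subsets of $V(y)$ are finite.
\end{itemize}

Property (V5) is a form of Shimizu's lemma \cite{Shimizu}: in a discrete subgroup of $PSL(2,\R)$ containing $h_1$, every non-zero lower left entry has modulus at least $1$. Indeed, let $y=e_im=e_jm'$, where $m,m'$ have bottom rows $\xi,\xi'$, and put $g=m'm^{-1}$. The stabilizer of $e_j$ contains $h_1$ and $gh_1g^{-1}$, and the latter has lower left entry $-\det(\xi,\xi')^2$. If this entry vanishes, then $g=\pm h_\theta g_s$. Comparing periods in $e_i=e_jg$ then gives $s=0$, so $\xi'=\pm\xi$.

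We also use two classical results.

\begin{theorem}[Dani--Smillie \cite{DS}]\label{thm:DS}
If $y\in X$ is non-periodic, then $\frac1M\sum_{n\le M}\delta_{yh_n}\to\mu_X$ as $M\to\infty$.
\end{theorem}

\begin{lemma}[{van der Corput \cite[Theorem 2.2]{GK}}]\label{lem:vdc}
Let $\varphi$ be a real $C^2$ function on an interval $I$, with $\lambda\le|\varphi''|\le K\lambda$ for some $0<\lambda\le1$. Then
\[
\Big|\sum_{n\in I\cap\Z}e^{2\pi i\varphi(n)}\Big|\ll_K|I|\lambda^{1/2}+\lambda^{-1/2}.
\]
\end{lemma}

\section{Distribution of Horocycle Orbits}

Fix a non-periodic point $x$ and a sequence $t_j\to\infty$. By (V3), every $(c,d)\in V(x)$ has $c\neq0$. By (V1), the vectors of $V_i(xh_u)$ are the vectors $(c,cu+d)$ with $(c,d)\in V_i(x)$. Note also that telescoping \eqref{eq:shift} gives $P_t(n)\le t^{-1/2}$ for all $n$. We omit the index $j$ from $t_j,c_j,d_j$ in the proofs.

\begin{lemma}\label{lem:near}
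Suppose that $(c_j,d_j)\in V_i(x)$ and that
\[
(\alpha_j,\beta_j):=\big(c_j\sqrt{t_j},\ c_jt_j+d_j\big)\to(\alpha,\beta)\in\R^2.
\]
Then $|c_j|t_j\to\infty$ and $B_{t_j}\to\rho^i_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Clearly $c\to0$. If $ct$ were bounded along a subsequence, then so would be $d$. By (V5), $(c,d)$ would take finitely many values along it. This is impossible, as $0\ne c\to0$.

The measure $B_t$ is the law of $xh_{Z_t}$. The variable $R=(Z_t-t)/\sqrt t$ tends to $\Ga$ in law, and $cZ_t+d=\alpha_jR+\beta_j$. If $\alpha=\beta=0$, then the vector $(c,cZ_t+d)$ tends to $0$ in probability, so $B_t\to\nu^i_\infty$ by (V2).

Assume now that $(\alpha,\beta)\ne(0,0)$, and write $x=e_i\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. For $cu+d\ne0$, matrix multiplication gives
\begin{equation}\label{eq:matrix}
xh_u=e_i\,h_{\theta(u)}\,g_{-2\log|cu+d|}\,v_{c/(cu+d)},
\qquad\theta(u)=\frac{au+b}{cu+d}.
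\end{equation}
Set $\theta(-d/c)=0$. Fix $\ell\in\Z\setminus\{0\}$ and a compact interval $J$ on which $\alpha r+\beta$ does not vanish. For large $j$ we have $|\theta''(u)|=2|c|/|cu+d|^3\asymp|c|$ on $t+\sqrt t\,J$. By Lemma \ref{lem:vdc}, the sum of $e^{2\pi i\ell\theta(n)}$ over any subinterval of $t+\sqrt t\,J$ is $O(|ct|^{1/2}+|c|^{-1/2})$. The sequence $P_t$ has supremum and variation at most $t^{-1/2}$, so partial summation gives
\[
\big|\E\big[\mathbf 1_J(R)\,e^{2\pi i\ell\theta(Z_t)}\big]\big|\ll|c|^{1/2}+|ct|^{-1/2}\longrightarrow0.
\]
This holds for every $\ell\neq0$ and every compact interval avoiding the zero of $\alpha r+\beta$, if there is one. By Weyl's criterion, $(R,\theta(Z_t)\bmod1)$ converges in law to a pair $(r,\theta)$ with law $\Ga\otimes\mathrm{Leb}$. Since $c\to0$ and $\alpha r+\beta\ne0$ almost surely, \eqref{eq:matrix} and the continuous mapping theorem show that $xh_{Z_t}$ converges in law to $e_ih_\theta g_{-2\log|\alpha r+\beta|}$. This point has law $\rho^i_{\alpha,\beta}$.
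\end{proof}

\begin{lemma}\label{lem:far}
If $\inf_{(c,d)\in V(x)}\big(|c|\sqrt{t_j}+|ct_j+d|\big)\to\infty$, then $B_{t_j}\to\mu_X$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a subsequential limit on $\overline X$. By (V1) and (V2), $h_1$ extends continuously to $\overline X$, and by \eqref{eq:shift} it preserves $\kappa$. It suffices to show that $\kappa$ gives no mass to the cusps or to the set of periodic points. For then Theorem \ref{thm:DS} and dominated convergence give, for $f\in C(\overline X)$,
\[
\kappa(f)=\int\frac1M\sum_{n\le M}f(yh_n)\,d\kappa(y)\xrightarrow[M\to\infty]{}\mu_X(f).
\]

For $0<\varepsilon<\frac12$, let $U_\varepsilon$ consist of the cusps and of those $y\in X$ for which $V(y)$ meets the box $\{|c|<\varepsilon^2,\ |d|<1/\varepsilon\}$. This set is open by (V1) and (V2). Each cusp, and by (V3) each periodic point, lies in $U_\varepsilon$ for all small $\varepsilon$. By Fatou's lemma, it is enough to prove that $\kappa(U_\varepsilon)\to0$ as $\varepsilon\to0$.

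To each $\xi=(c,d)\in V(x)$ with $0<c<\varepsilon^2$, attach the intervals
\[
I_\xi=\{u:|cu+d|<1/\varepsilon\}\subset J_\xi=\{u:|cu+d|<1/(2\varepsilon^2)\}.
\]
Then $xh_u\in U_\varepsilon$ exactly when $u$ lies in some $I_\xi$. Since $|I_\xi|=2\varepsilon|J_\xi|\ge1$, the interval $I_\xi$ contains at most $4\varepsilon|J_\xi|$ integers. The intervals $J_\xi$ are pairwise disjoint by (V5), because $u\in J_\xi\cap J_{\xi'}$ implies
\[
|\det(\xi,\xi')|=|c(c'u+d')-c'(cu+d)|<1.
\]

Fix $L\ge1$ and let $W=[t-L\sqrt t,\,t+L\sqrt t]$. If $I_\xi$ meets $W$, then $|ct+d|\le1/\varepsilon+Lc\sqrt t$. For large $j$, the hypothesis therefore forces $c\sqrt t\ge\varepsilon^{-2}$, that is, $|J_\xi|\le\sqrt t$, for all such $\xi$. These disjoint intervals $J_\xi$ then lie in an interval of length $2(L+1)\sqrt t$. Hence at most $8\varepsilon(L+1)\sqrt t$ integers $n\in W$ satisfy $xh_n\in U_\varepsilon$. Using $P_t(n)\le t^{-1/2}$ inside $W$ and Chebyshev's inequality outside, we obtain
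\[
B_t(U_\varepsilon)\le8\varepsilon(L+1)+L^{-2}.
\]
As $U_\varepsilon$ is open, $\kappa(U_\varepsilon)$ obeys the same bound. Let $\varepsilon\to0$ and then $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:horo} and Theorem \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We use \eqref{eq:acc}. Suppose that $B_{t_j}\to\kappa\ne\mu_X$. Then the hypothesis of Lemma \ref{lem:far} fails. So along a subsequence the hypothesis of Lemma \ref{lem:near} holds for some $i$, and after changing signs we may assume that $c_j>0$. That lemma gives $\kappa=\rho^i_{\alpha,\beta}$ and $d_j=\beta_j-c_jt_j\to-\infty$. Since $-c_jd_j=\alpha_j^2-c_j\beta_j\to\alpha^2$, we have $\alpha\in A_i(x)$.

Conversely, let $\beta\in\R$ and $\alpha\in A_i(x)$, with $(c_j,d_j)$ as in the definition of $A_i(x)$. Then $c_j\to0$. The times $t_j=(\beta-d_j)/c_j$ tend to infinity and satisfy $c_jt_j+d_j=\beta$ and $c_j^2t_j\to\alpha^2$. So $\rho^i_{\alpha,\beta}\in Acc^\Omega(x)$ by Lemma \ref{lem:near}. Also $\mu_X\in Acc^\Omega(x)$ by Theorems \ref{thm:main} and \ref{thm:DS}, since $\mu_X$ is ergodic for $h_1$.

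It remains to find an element of $A_i(x)$ larger than $1$. For $\xi=(c,d)\in V(x)$ with $c>0$, consider the set of $s$ for which $\xi g_s=(ce^{s/2},de^{-s/2})$ has length less than $1$. These sets are open and bounded above, and they are pairwise disjoint by (V5). By connectedness, they cannot cover a half-line $[s_1,\infty)$. By (V2), there are therefore $s_j\to+\infty$ and $y\in X$ with $xg_{s_j}\to y$. For any such limit point $y$,
\begin{equation}\label{eq:limit}
(c,d)\in V_i(y),\quad c>0>d\quad\Longrightarrow\quad\sqrt{c|d|}\in A_i(x),
\end{equation}
because (V1) provides $(c_j,d_j)\in V_i(x)$ with $(c_je^{s_j/2},d_je^{-s_j/2})\to(c,d)$. By (V4), infinitely many vectors of $V_i(y)$ lie in the sector $0<c<-d<2c$. By (V5), one of them has $c>1$, and we apply \eqref{eq:limit} to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horo}]
Recall that $\rho^i_{0,0}=\nu^i_\infty$. If $(\alpha,\beta)\ne(0,0)$, choose $z$ with $\lambda=\alpha z+\beta\ne0$. Then $\rho^i_{\alpha,\beta}$ is the measure \eqref{eq:family} with $s=-2\log|\lambda|$ and $c=\alpha/\lambda$. So the first assertion follows from Theorem \ref{thm:exact}.

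For the second, choose $\alpha_i\in A_i(x)$ with $\alpha_i>1$, and take $\beta=e^{-s_0/2}$. Then $\rho^i_{\alpha_i,\beta}\in Acc^\Omega(x)$ is the measure \eqref{eq:family} with $z=0$, $s=s_0$ and $c=\alpha_ie^{s_0/2}$. We may therefore take $C(s_0)=e^{s_0/2}$ and $D=\max_i\alpha_i$.
\end{proof}

\begin{remark}
Theorem \ref{thm:exact} also yields Theorems 1.6 and 1.7 of \cite{KL}. Suppose that the geodesic orbit of $x$ is bounded, so that $x$ is non-periodic. By (V2), the quantity $2|cd|=\min_s(c^2e^s+d^2e^{-s})$ is bounded away from $0$ over $(c,d)\in V(x)$ with $d\ne0$. Thus $0\notin A_i(x)$. For $\alpha>0$, the measure $\rho^i_{\alpha,\beta}$ gives no mass to any cusp or any single closed horocycle. Hence no $\nu^i_s$ with $s\in\R\cup\{\infty\}$ lies in $Acc^\Omega(x)$.

Suppose instead that every $y\in X$ is a limit point of $xg_s$ as $s\to+\infty$. By ergodicity of the geodesic flow, such $x$ form a dense $G_\delta$ set of full measure. Every non-zero vector lies in some $V_i(y)$, and $A_i(x)$ is closed, so \eqref{eq:limit} gives $A_i(x)=[0,\infty)$. Since $\rho^i_{\alpha,\beta}=\rho^i_{-\alpha,-\beta}$, the set $Acc^\Omega(x)$ then contains every $\nu^i_\infty$ and every measure \eqref{eq:family}.
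\end{remark}

\end{document}
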